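\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Pp}{\mathsf{P}}
\newcommand{\ONE}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\bpf}[1][Proof]{{\noindent {\sc #1: }}}
\newcommand{\epf}{{{\hspace{4 ex} $\Box$ \smallskip}}}

\title{All Scaling Limits of the Monotone Flows\\ of Gibbs Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A plane tree defines a flow of monotone maps between its generations. We find all scaling limits of this flow for finite and infinite random trees whose law depends only on the branching numbers, at all diverging scales and without moment assumptions. The flow converges if and only if the generation sizes do, and if and only if an explicit statistic of the branching numbers does. Bakhtin's SPDE, obtained for infinite trees with bounded branching, turns out to govern exactly the domain of attraction of the normal law. For finite trees we obtain a direct convergence theorem, in which the SPDE acquires a new drift at the scale of the whole tree.
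\end{abstract}

\section{Introduction}

This paper is about the shape of a large random tree drawn in the plane generation by generation. Bakhtin~\cite{Bak11} proposed to record this shape by the monotone maps that send an initial segment of one generation to its progeny in a later one. He considered the infinite tree that is the thermodynamic limit~\cite{Bak10} of Gibbs distributions with bounded branching. He proved that the rescaled maps converge, locally uniformly in both time parameters, to a flow solving an SPDE driven by a Brownian sheet. He remarked that moment conditions can replace boundedness, and he asked for a convergence theorem that applies to the finite trees directly.

Our goal is to determine exactly when convergence takes place, and to what. We allow finite and infinite trees, arbitrary branching numbers whose statistics may change along the sequence, and arbitrary diverging scales for height and width. The main result is Theorem~\ref{th:main}. It says that the flows have a nontrivial limit if and only if the rescaled volume and one explicit measure built from the branching numbers converge, and it identifies the limit. For a fixed offspring distribution, Bakhtin's flow appears precisely in the domain of attraction of the normal law, and all other limits are stable. For a tree with $N$ vertices and finite offspring variance, his flow appears at all heights $1\ll n\ll\sqrt N$, and a modified SPDE takes over at heights of order $\sqrt N$. For the generation sizes alone, the theorem removes the unbounded variation and integrability hypotheses from the limit theorem of Angtuncio and Uribe Bravo~\cite{AU20} and supplies a converse.

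The proof has two parts. We show that for any tree with exchangeable generations the flow is controlled by the generation sizes and their quadratic variation. We then obtain the limit of the generation sizes from an urn that produces a finite tree in the same way as size-biasing produces an infinite one. Earlier work, and the ideas that we take from it, are discussed in Section~\ref{sec:earlier}.

\section{Gibbs trees and their scaling parameters}\label{sec:Gibbs}

In a rooted plane tree, $d_i$ denotes the branching number (number of children) of a vertex $i$, $G_k$ the $k$-th generation, and $X_k=|G_k|$. We write $[x]$ for the integer part and agree that $1/\infty=0$.

Let $p$ be a probability distribution on $\{0,1,\ldots\}$. Suppose that $N\in\N$, all $Np_d$ are integers, and $\sum dp_d=1-1/N$. Then $\tau(N,p)$ denotes the uniformly distributed plane tree with $Np_d$ vertices of branching number $d$, for every $d$. If $\sum dp_d=1$, then $\tau(\infty,p)$ denotes the Galton--Watson tree conditioned on non-extinction~\cite{Kes86}. In this tree, given the past and $X_k=z$, the branching numbers in $G_k$ equal $(d_1,\ldots,d_z)$ with probability
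\begin{equation}\label{eq:kesten}
\frac{z'}{z}\,p_{d_1}\cdots p_{d_z},\qquad z'=d_1+\ldots+d_z.
\end{equation}
A {\it Gibbs tree} is a tree $\tau(N,p)$ in which the pair $(N,p)$ may itself be random. This class contains the infinite tree of~\cite{Bak11} and every Gibbs distribution on finite trees with an energy of the form $\sum_iE_{d_i}$. It also contains Galton--Watson trees conditioned on the number of vertices or of leaves.

Throughout, $\tau_n=\tau(N_n,p^n)$ is a sequence of Gibbs trees, and $h_n,a_n\to\infty$ are deterministic units of height and width. We set $r_i=(d_i-1)/a_n$ and
\[
Z_n(t)=\frac{X_{[h_nt]}}{a_n},\qquad Q_n(t)=\sum_{k<[h_nt]}\ \sum_{i\in G_k}r_i^2 .
\]
The process $Z_n$ is the {\it profile}. The scaling parameters are
\begin{equation}\label{eq:parameters}
v_n=\frac{N_n}{h_na_n},\qquad \pi_n=h_na_n\sum_dp^n_d\,\delta_{(d-1)/a_n},\qquad \kappa_n(dr)=(r^2\wedge|r|)\,\pi_n(dr).
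\end{equation}
Thus $v_n=\int_0^\infty Z_n\in(0,\infty]$, and $\kappa_n$ belongs to the space $\Mc$ of finite measures on $\R$ with the weak topology. If $(v_n,\kappa_n)\to(v,\kappa)$ in $(0,\infty]\times\Mc$, we write
\[
\kappa(dr)=\sigma^2\delta_0(dr)+(r^2\wedge r)\,\pi(dr),
\]
where $\pi$ is a measure on $(0,\infty)$. For finite trees $v_n\pi_n=\sum_i\delta_{r_i}$. Hence, if $v<\infty$, then $v\pi=\sum_i\delta_{\beta_i}$ for some $\beta_i>0$ with $\sum\beta_i^2<\infty$.

Let us describe the finite analogue of~\eqref{eq:kesten}. Take $N<\infty$ balls carrying the prescribed branching numbers, and match them with the vertices of $\tau(N,p)$ uniformly at random, respecting these numbers. Let $\Fc_k$ be generated by the balls used in generations below $k$, and let $m_k$ be the number of unused balls. The branching numbers of the unused balls add up to $m_k-X_k$.

\begin{lemma}\label{lm:urn}
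Given $\Fc_k$, with $X_k=z<m_k=m$, generation $k$ can be sampled as follows. Draw a first unused ball $i$ with probability $d_i/(m-z)$, draw $z-1$ further unused balls uniformly without replacement, and put the $z$ balls in uniformly random order. Moreover, $m_k/X_k$, set to $0$ after extinction, is a supermartingale.
\end{lemma}
\bpf
The breadth-first list of balls is uniform among the lists that code a tree. By the cycle lemma, the unused balls can complete the list in $z(m-1)!$ ways. So an ordered $z$-tuple whose branching numbers add up to $z'$ has probability
\begin{equation}\label{eq:tuple}
\frac{z'}{z}\cdot\frac{(m-z-1)!}{(m-1)!}.
\end{equation}
The procedure gives it probability $\frac{z'}{m-z}\binom{m-1}{z-1}^{-1}\frac1{z!}$, which is the same. Multiplying~\eqref{eq:tuple} by $(m-z)/z'$ and summing over the at most $m!/(m-z)!$ tuples with $z'>0$, we get at most $m/z$.
\epf

\begin{lemma}\label{lm:finite}
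If $\sum dp_d=1$, there are finite trees $\tau(N^j,p^j)$ such that $N^j\to\infty$, $\sum_d(1+d)|p^j_d-p_d|\to0$, and their first $k$ generations converge in total variation to those of $\tau(\infty,p)$, for every $k$.
\end{lemma}
\bpf
Take $[jp_d]$ balls with number $d$ for each $d\ge1$, and $1+\sum_{d\ge1}(d-1)[jp_d]=jp_0+o(j)$ balls with number $0$. The distributions and their means converge, so Scheff\'e's lemma applies. By~\eqref{eq:tuple}, the transition probabilities converge to~\eqref{eq:kesten}.
\epf

Consequently, an infinite $\tau_n$ with deterministic $p^n$ can be replaced by a finite tree with $v_n\ge n$, changing $\kappa_n$ and the law of the first $nh_n$ generations by at most $1/n$ in total variation. For deterministic $(N_n,p^n)$ we may therefore assume in all proofs that $N_n<\infty$.

We shall need two facts on sampling without replacement. Let $S$ be the sum of $j$ values drawn from $g_1,\ldots,g_m$. Convex functions of $S$ have no larger expectation than under sampling with replacement~\cite[Theorem~4]{Hoe63}. Hence
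\begin{equation}\label{eq:hoeffding}
\mathrm{Var}\,S\le\frac jm\sum g_i^2,\qquad
\E(S-\E S)^4\le16\,\frac jm\sum g_i^4+3\Bigl(\frac jm\sum g_i^2\Bigr)^2 .
\end{equation}
The second fact is Kallenberg's criterion~\cite[Theorem~3.13]{Kal05}. Consider exchangeable vectors $(r_1,\ldots,r_N)$ with $N\to\infty$ and $\sum r_i\to0$. Their partial sum processes, indexed by $[0,1]$, converge in distribution in the Skorokhod topology if and only if the measures $\sum r_i^2\delta_{r_i}$ converge in distribution in $\Mc$. If the limiting measure is $c\delta_0+\sum\beta_i^2\delta_{\beta_i}$, the jumps of the limiting process are the $\beta_i$.

\section{Monotone graphs and flows}\label{sec:graphs}

As in~\cite{Bak11}, a {\it monotone graph} is a compact curve in $\R_+^2$ that starts at the origin and is nondecreasing in both coordinates. It is the graph of a monotone function with the jumps filled in by vertical segments. Let $\rho$ be the Hausdorff distance associated with the maximum norm. If the endpoints of monotone graphs converge, and the underlying functions converge on a dense set, then the graphs converge in $\rho$.

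A family $\Gamma=(\Gamma^{s,t})_{0\le s\le t}$ of monotone graphs is a {\it step family} if, for a locally finite partition of $\R_+$ into intervals $[t_i,t_{i+1})$, it depends only on the intervals containing $s$ and $t$. Let $\F$ consist of the locally uniform limits of step families. We call its elements {\it flows}. The {\it profile} $Z(t)$ of a flow is the first coordinate of the endpoint of $\Gamma^{t,t}$. Unlike~\cite{Bak11}, we do not put a composition rule into the definition, because the composition of two monotone graphs as relations can contain a rectangle.

Since our limits may jump in time, we use the Skorokhod distance
\[
d_\F(\Gamma_1,\Gamma_2)=\inf_\lambda\sup_{s\le t}\Bigl\{|e^{-t}-e^{-\lambda(t)}|+e^{-(t\vee\lambda(t))}\bigl(1\wedge\rho(\Gamma_1^{s,t},\Gamma_2^{\lambda(s),\lambda(t)})\bigr)\Bigr\},
\]
where $\lambda$ ranges over increasing homeomorphisms of $\R_+$. This makes $\F$ a separable metric space. Convergence means locally uniform convergence after time changes that tend locally uniformly to the identity. For a continuous limit it is simply the locally uniform convergence used in~\cite{Bak11}. The profile is a continuous map from $\F$ to the Skorokhod space $\D$ of c\`adl\`ag functions on $\R_+$.

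For a tree and $k\le l$, let $F^{k,l}(j)$, $0\le j\le X_k$, be the number of descendants in $G_l$ of the first $j$ vertices of $G_k$. Let $\tilde\Gamma^{k,l}$ be the monotone graph of $x\mapsto F^{k,l}([x])$ on $[0,X_k]$. The flow of $\tau_n$ is
\[
\Gamma_n^{s,t}=a_n^{-1}\,\tilde\Gamma^{[h_ns],[h_nt]},
\]
and its profile is $Z_n$. The trajectories used in~\cite{Bak11} differ from $F^{k,l}$ by a shift by one vertex and by linear interpolation. Neither affects convergence to a continuous limit.

Put $D(k,l)=\max_j|F^{k,l}(j)-j|$. For $k\le k'\le l'$ and $k\le l\le l'$,
\begin{equation}\label{eq:displacement}
\rho(\tilde\Gamma^{k,l},\tilde\Gamma^{k',l'})\le D(k,k')+D(l,l')+1 .
\end{equation}
Indeed, $F^{k,l'}=F^{l,l'}\circ F^{k,l}=F^{k',l'}\circ F^{k,k'}$. So $\tilde\Gamma^{k,l'}$ is within vertical distance $D(l,l')$ of the first graph and within horizontal distance $D(k,k')+1$ of the second.

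\section{The limiting equations}\label{sec:equations}

In this section we fix a pair $(v,\kappa)$ as in Section~\ref{sec:Gibbs}. We define the limiting profile first, and then the flow inside it.

\subsection{The profile}

Let $B$ be a Brownian motion. If $v<\infty$, let $\xi_i$ and $\eta_i$ be exponential variables with rates $1/v$ and $\beta_i/v$, independent of each other and of $B$, and set
\begin{align*}
A(u)&=e^{-u/v}\Bigl[\sigma B\Bigl(\int_0^ue^{x/v}dx\Bigr)+\sum_i\beta_i\bigl(1-e^{u/v}\ONE_{\{\xi_i>u\}}\bigr)\Bigr],\\
I(u,w)&=\sigma^2we^{-u/v}+\sum_i\beta_i\ONE_{\{\xi_i>u,\ \eta_i\le w\}}.
\end{align*}
The first series is a sum of independent martingales and converges in $L^2$. The second has finite mean. If $v=\infty$, let $A$ be the centered L\'evy process with Gaussian part $\sigma B$ and L\'evy measure $\pi$. In this case $I(u,w)=I(w)$ is an independent subordinator with drift $\sigma^2$ and L\'evy measure $r\pi(dr)$. In both cases $I$ is nonincreasing in $u$ and nondecreasing in $w$.

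For a nonnegative $Z\in\D$ put
\[
R(t)=1-\frac1v\int_0^tZ,\qquad \zeta=\inf\{t:R(t)=0\},\qquad u(t)=\int_0^t\frac ZR,\qquad w(t)=\int_0^t\frac1R .
\]
Notice that $R=e^{-u/v}$ on $[0,\zeta)$. We say that $Z$ {\it solves the profile equation} if it vanishes on $[\zeta,\infty)$ and satisfies
\begin{align}
&Z(t)=A(u(t))+I(u(t),w(t)),\qquad t<\zeta,\label{eq:profile}\\
&\inf_{s\le t<\zeta}Z(t)/R(t)>0\quad\text{whenever }Z(s)>0.\label{eq:positive}
\end{align}
Existence of a solution will follow from the convergence proof.

\begin{lemma}\label{lm:unique}
Almost surely, the profile equation has at most one solution. If $\kappa=0$, it is zero. If $\kappa\ne0$, it is not zero, $u(\zeta-)=\infty$, and $\int_0^\infty Z=v$.
\end{lemma}
\bpf
Let $t_*=\inf\{t:Z(t)>0\}$ and $w_*=\inf\{w:I(0,w)>0\}$. We first show that $t_*=w_*$. For $t<t_*$, equation~\eqref{eq:profile} reads $0=I(0,t)$, so $t_*\le w_*$. Suppose $t_*<w_*$. By~\eqref{eq:positive}, $0<Z(t)=A(u(t))$ for all $t$ slightly larger than $t_*$. So $A>0$ on some interval $(0,\eps)$.

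But $w_*>0$ forces $\sigma=0$ and $\int r\,d\pi<\infty$. Then $A(u)=J(u)-\int_0^ue^{-x/v}dx\int r\,d\pi$, where $J(u)$ is the sum of the jumps up to time $u$. As $u\to0$, a jump larger than $\delta$ occurs with vanishing probability, and the other jumps have expected sum at most $u\int_{r\le\delta}r\,d\pi$. Thus $J(u)/u\to0$ in probability, and almost surely $A(u)\le0$ for arbitrarily small $u>0$. This is a contradiction.

If $\kappa=0$, then $t_*=w_*=\infty$. Otherwise $t_*<\infty$. By~\eqref{eq:positive}, $u$ then increases strictly from $0$ to $\infty$ on $[t_*,\zeta)$, whence $\int_0^\infty Z=v$. Define $g$ by $g(u(t))=w(t)$. It is continuous on $[0,\infty)$ and locally Lipschitz on $(0,\infty)$, and
\[
g(0)=w_*,\qquad g'(x)=\frac1{A(x)+I(x,g(x))}\quad\text{for a.e. }x,
\]
with a positive denominator. Since $I$ is nondecreasing in its second argument, two such functions satisfy $(g-\tilde g)(g'-\tilde g')\le0$ almost everywhere. Hence $g=\tilde g$. Finally, $g$ determines $u^{-1}(x)=w_*+\int_0^xe^{-y/v}dg(y)$, and therefore $Z$.
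\epf

\subsection{The flow}

An {\it environment} is a pair $(Z,Q)$ of c\`adl\`ag functions with the following properties:
\begin{enumerate}
\item $Z\ge0$, and $Z$ has no negative jumps.
\item $Z$ is bounded away from zero between any two times at which it is positive.
\item $Q(t)=Q^c(t)+\sum_{s\le t}\Delta Z(s)^2$, with $Q^c$ continuous and nondecreasing.
\end{enumerate}
Fix an environment. Let $\tilde W$ be a Gaussian white noise on $[0,1]\times\R_+$ with intensity $dx\,Q^c(dt)$. To each jump time $t$ of $Z$ attach the number $\gamma_t=\Delta Z(t)/Z(t)$ and an independent variable $V_t$, uniform on $[0,1]$. For $y\in[0,1]$ and $t_0\le t_1$ with $Z(t_0),Z(t_1)>0$, consider the following equation for $Y(t)=Y(y,t_0,t)$:
\begin{multline}\label{eq:Y}
Y(t_1)=y+\int_{t_0}^{t_1}\!\!\int_0^1\frac{\ONE_{\{x\le Y(t)\}}-Y(t)}{Z(t)}\,\tilde W(dx\times dt)\\
+\sum_{t_0<t\le t_1}\gamma_t\bigl(\ONE_{\{V_t\le Y(t-)\}}-Y(t-)\bigr).
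\end{multline}
The series is an $L^2$-martingale, since $\sum\gamma_t^2<\infty$ over $(t_0,t_1]$. Also $\sup\gamma_t<1$ on this interval. We write $\theta(t_0,t_1)=\int_{t_0}^{t_1}Z^{-2}dQ^c$.

\begin{lemma}\label{lm:Y}
Equation~\eqref{eq:Y} has a strong solution with values in $[0,1]$, and it is pathwise unique. If $y\le y'$, then almost surely $Y(y,t_0,t_1)\le Y(y',t_0,t_1)$, and the difference has mean $y'-y$. If $Y^\eps$ solves the equation with only the jumps $\Delta Z>\eps$ retained, then $\sup_y\E|Y^\eps(t_1)-Y(t_1)|\to0$ as $\eps\to0$.
\end{lemma}
\bpf
Without jumps, the time change $\theta$ turns~\eqref{eq:Y} into the equation of the Fleming--Viot flow, which has a unique strong solution in $[0,1]$, see~\cite[Section~4]{DL12}. Inserting finitely many jumps gives $Y^\eps$.

Let $Y,Y'$ be solutions from $y,y'$ with retained sets of jump times $\mathcal J\subset\mathcal J'$, and let $H=Y'-Y$. For $\delta>0$ take a convex Yamada--Watanabe function $\phi\in C^2$ with $|x|-\delta\le\phi(x)\le|x|$ and $\phi''(x)\le C_\delta\wedge(\delta/|x|)$. The continuous part of the martingale $H$ has bracket at most $|H|\,d\theta$. At a common jump time, the increment of $H$ has conditional variance at most $\gamma_t^2|H|$, the sign of $H$ is preserved, and $|H|$ is multiplied by at least $1-\gamma_t$. So It\^o's formula gives
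\[
\E|H(t_1)|\le|y-y'|+\delta\Bigl(1+\theta(t_0,t_1)+\sum_{t\in\mathcal J}\frac{\gamma_t^2}{1-\gamma_t}\Bigr)+C_\delta\sum_{t\in\mathcal J'\setminus\mathcal J}\gamma_t^2 .
\]
Thus the bounded martingales $Y^\eps$ form a Cauchy family in $L^2$, uniformly in $y$, and their limit solves~\eqref{eq:Y}. For $\mathcal J=\mathcal J'$ and $y\le y'$ we obtain $\E|H(t_1)|\le y'-y=\E H(t_1)$. This proves uniqueness and monotonicity.
\epf

The {\it flow driven by} $(Z,Q)$ is defined as follows. The graph $\Gamma^{t_0,t_1}$ joins the origin to $(Z(t_0),Z(t_1))$ and passes through the points
\[
\bigl(yZ(t_0),\ Y(y,t_0,t_1)Z(t_1)\bigr),\qquad y\in\Q\cap[0,1].
\]
If $Z(t_0)Z(t_1)=0$, it is the segment determined by its endpoints. For a random environment we make this construction conditionally on $(Z,Q)$. We denote by $\Gamma(v,\kappa)$ the flow driven by the solution $Z$ of the profile equation and by
\begin{equation}\label{eq:Q}
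Q(t)=\sigma^2\int_0^tZ+\sum_{s\le t}\Delta Z(s)^2 .
\end{equation}
Theorem~\ref{th:main} includes the assertion that this flow is well defined and has a version in $\F$.

\subsection{The Brownian case}

Let $W$ be a Brownian sheet on $\R_+^2$. Consider the SPDE
\begin{equation}\label{eq:spde}
dU(t)=\frac{U(t)}{Z(t)}\left(1-\frac{Z(t)^2}{v-\int_0^tZ}\right)dt+W([0,U(t)]\times dt),\qquad t<\zeta,
\end{equation}
for trajectories $U(t)=U(x,t_0,t)\in[0,Z(t)]$ with $U(t_0)=x$. Here $Z$ starts from $0$, solves the same equation with $U=Z$ and $U/Z=1$, and vanishes from time $\zeta$ on. For $v=\infty$ this is the equation of~\cite{Bak11}.

\begin{lemma}\label{lm:brownian}
Equation~\eqref{eq:spde} has a weak solution. For every solution, the monotone graphs of the maps $x\mapsto U(x,t_0,t_1)$ are distributed as $\Gamma(v,\delta_0)$.
\end{lemma}
\bpf
Given a solution, define a standard white noise on $[0,1]\times\R_+$ by $W'(dx\times dt)=Z^{-1/2}W(Z\,dx\times dt)$, using an independent noise when $Z=0$. With $B^0(t)=W'([0,1]\times[0,t])$ we have
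\[
dZ=\Bigl(1-\frac{Z^2}{vR}\Bigr)dt+\sqrt Z\,dB^0 .
\]
This equation has a unique strong solution, which is continuous. For $v<\infty$ this is due to Pitman~\cite{Pit99}, and for $v=\infty$ the process $4Z$ is a squared Bessel process. By It\^o's formula, $d(Z/R)=R^{-1}(dt+\sqrt Z\,dB^0)$, and $R/Z$ is a local martingale from any time at which $Z>0$. The second fact gives~\eqref{eq:positive}. The first gives $Z/R=w(t)+B(\int_0^tZ/R^2)$ for a Brownian motion $B$, which is~\eqref{eq:profile}.

Since $d\langle U,Z\rangle=U\,dt$ and $d\langle Z\rangle=Z\,dt$, the ratio $Y=U/Z$ has no drift:
\[
dY=Z^{-1/2}\int_0^1\bigl(\ONE_{\{x\le Y\}}-Y\bigr)W'(dx\times dt).
\]
The integrand has mean zero in $x$. So only the noise $W'(dx\times dt)-dx\,dB^0$ enters, and it is independent of $B^0$, hence of $Z$. Conditionally on $Z$, we have obtained~\eqref{eq:Y} with $Q^c=\int Z$. Reversing these steps, starting from $B^0$ and an independent noise, produces a solution of~\eqref{eq:spde}.
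\epf

\section{Convergence}

\subsection{Main result}

A random profile or flow is called {\it nontrivial} if almost surely the profile is not identically zero.

\begin{theorem}\label{th:main}
Let $\tau_n$ be any sequence of Gibbs trees, finite or infinite, and let $h_n,a_n\to\infty$. The following are equivalent.
\begin{enumerate}
\item[(i)] The flows $\Gamma_n$ converge in distribution in $\F$ to a nontrivial limit.
\item[(ii)] The profiles $Z_n$ converge in distribution in $\D$ to a nontrivial limit.
\item[(iii)] The pairs $(v_n,\kappa_n)$ converge in distribution in $(0,\infty]\times\Mc$ to a pair $(v,\kappa)$ with $\kappa\ne0$ almost surely.
\end{enumerate}
In this case the limit of $\Gamma_n$ is the flow that, given $(v,\kappa)$, is distributed as $\Gamma(v,\kappa)$. If $\kappa=\delta_0$, this flow is continuous and is described by~\eqref{eq:spde}, and the convergence is locally uniform.
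\end{theorem}

Let us specialize to a fixed distribution $p$ with mean $1$ and $p_1<1$, taking $h_n=n$. Put $\mu(x)=\sum_{d\le x+1}(d-1)^2p_d$. For $\alpha\in(1,2]$, the distribution $p$ is in the domain of attraction of an $\alpha$-stable law if and only if $\mu(x)$ is regularly varying with index $2-\alpha$. We then choose $a_n$ so that
\begin{equation}\label{eq:an}
n\mu(a_n)/a_n\to1 .
\end{equation}
For finite variance $\mu$ this holds with $a_n=\mu n$, the normalization of~\cite{Bak11}. Let $\kappa^{(2)}=\delta_0$. For $\alpha<2$, let $\kappa^{(\alpha)}$ correspond to $\sigma=0$ and $\pi(dr)=(2-\alpha)r^{-1-\alpha}dr$.

\begin{corollary}\label{cor:infinite}
The flows of $\tau(\infty,p)$ have a nontrivial limit for some $a_n\to\infty$ if and only if $p$ is in the domain of attraction of a stable law with index $\alpha\in(1,2]$. Under~\eqref{eq:an} the limit is $\Gamma(\infty,\kappa^{(\alpha)})$. Bakhtin's flow is a limit if and only if $\mu(x)$ is slowly varying.
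\end{corollary}

\begin{corollary}\label{cor:finite}
Let $p$, $\alpha$ and $a_n$ be as in~\eqref{eq:an}. Let $\tau_n$ be the Galton--Watson tree conditioned to have $N_n$ vertices, where the conditioning is possible and $N_n/(na_n)\to v\in(0,\infty]$. If $\alpha=2$ or $v=\infty$, then $\Gamma_n$ converges to $\Gamma(v,\kappa^{(\alpha)})$. Otherwise it converges to $\Gamma(v,\kappa)$, where $\sigma=0$ and the $\beta_i$ are the jumps of the bridge from $0$ to $0$, of length $v$, of the centered stable process with L\'evy measure $(2-\alpha)r^{-1-\alpha}dr$.
\end{corollary}

The finite Gibbs distributions of~\cite{Bak10,Bak11} are conditioned Galton--Watson trees with $\alpha=2$. So their flows converge to the solution of~\eqref{eq:spde} whenever $N_n/(\mu n^2)\to v\in(0,\infty]$. This is the direct convergence asked for in the last section of~\cite{Bak11}.

The implication (i)$\Rightarrow$(ii) is immediate. Subsections~\ref{sbsc:transfer}--\ref{sbsc:characterization} prove (iii)$\Rightarrow$(i), and Subsection~\ref{sbsc:necessity} proves (ii)$\Rightarrow$(iii).

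\subsection{From profiles to flows}\label{sbsc:transfer}

A random tree is {\it exchangeable} if, given the multisets of branching numbers of all generations, these multisets are arranged in independent uniformly random orders. Gibbs trees are exchangeable. Below, a maximum over an empty generation is $0$.

\begin{theorem}\label{th:transfer}
Let $\tau_n$ be exchangeable trees. Suppose that $(Z_n,Q_n)$ converges in distribution, in the Skorokhod space of $\R^2$-valued functions, to a random environment $(Z,Q)$. Suppose also that for every $T$,
\begin{equation}\label{eq:single}
\max_{k\le h_nT}\Bigl(\sum_{i\in G_k}r_i^2-\max_{i\in G_k}r_i^2\Bigr)\stackrel{\Pp}{\to}0 .
\end{equation}
Then the flow driven by $(Z,Q)$ has a version $\Gamma$ in $\F$, continuous if $Z$ is, and $\Gamma_n\to\Gamma$ in distribution.
\end{theorem}
\bpf
By Skorokhod's representation theorem and conditioning, we may assume that the multisets are deterministic. After a time change in $Z_n,Q_n,\Gamma_n$, which moves $\Gamma_n$ by $o(1)$ in $d_\F$, we may also assume that $(Z_n,Q_n)\to(Z,Q)$ locally uniformly. Let $k(t)$ be the generation that corresponds to time $t$ after this change. Let $\Sc$ be a countable dense set of times containing $0$ and all jump times of $Z$.

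\smallskip
{\it Step 1: one generation.} Suppose $X_k\ge2$ and $X_{k+1}\ge1$. Put
\[
b_i=\frac{d_i}{X_{k+1}}-\frac1{X_k},\quad i\in G_k,\qquad q_k=\frac1{X_{k+1}^2}\sum_{i\in G_k}(d_i-1)^2 .
\]
Then $\sum b_i=0$ and $\sum b_i^2=q_k-(X_{k+1}-X_k)^2/(X_kX_{k+1}^2)$. Since $|X_{k+1}-X_k|\le\sum(d_i-1)^2$, we have
\begin{equation}\label{eq:bq}
\bigl(1-|X_{k+1}-X_k|/X_k\bigr)q_k\le\sum b_i^2\le q_k .
\end{equation}
The normalized flow sends $y=j/X_k$ to $F^{k,k+1}(j)/X_{k+1}=y+\Lambda(y)$, where $\Lambda(y)$ is the sum of the first $j$ of the $b_i$ in uniformly random order. Thus $\E\Lambda(y)=0$. For $y\le y'$, a direct computation and~\eqref{eq:hoeffding} give
\begin{equation}\label{eq:onestep}
\E\Lambda(y)\Lambda(y')=y(1-y')\frac{X_k}{X_k-1}\sum b_i^2,\qquad \E\Lambda(y)^4\le19q_k^2 .
\end{equation}

{\it Step 2: approximation by step families.} Fix $T,\eps>0$, and let $K=1+\sup_{t\le T+1}Z(t)$. For $\delta>0$ choose points $0=t_0<\ldots<t_m$ of $\Sc$, with $T<t_m<T+1$, such that on each $[t_i,t_{i+1})$ the oscillation of $Z$ is less than $\eps$ and that of $Q$ is less than $\delta$. For large $n$ the same holds for $Z_n$ and $Q_n$. Let $\omega_i$ be the oscillation of $Q_n$ on the $i$-th interval. We estimate the probability that
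\begin{equation}\label{eq:small}
D(k(t_i),k(t))\le3\eps a_n\quad\text{for all }t\in[t_i,t_{i+1}).
\end{equation}

If $Z_n(t_i)\le2\eps$, this always holds. Otherwise $Z_n>\eps$ on the interval, and the $q_k$ of its steps add up to at most $\omega_i/\eps^2$. Normalized trajectories are martingales. By~\eqref{eq:onestep} and the inequalities of Burkholder and Minkowski, the maximal displacement of one trajectory has fourth moment at most $C\omega_i^2/\eps^4$. Take a grid in $[0,1]$ with at most $2K/\eps+2$ points and mesh at most $\eps/K$. If all grid points move by at most $\eps/K$, then by monotonicity all points move by at most $2\eps/K$, and~\eqref{eq:small} follows. So~\eqref{eq:small} fails for some $i$ with probability at most
\[
C(\eps,K)\sum_i\omega_i^2\le C(\eps,K)\,\delta\,(Q(T+1)+1).
\]
We choose $\delta$ so that this is less than $\eps$. Let $\bar t$ be the last partition point not exceeding $t$. By~\eqref{eq:displacement},
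\begin{equation}\label{eq:modulus}
\limsup_n\Pp\Bigl\{\sup_{s\le t\le T}\rho(\Gamma_n^{s,t},\Gamma_n^{\bar s,\bar t})>7\eps\Bigr\}\le\eps .
\end{equation}

{\it Step 3: finitely many trajectories.} Let $t_0<t_1$ satisfy $Z(t_0),Z(t_1)>0$. On the simplex $\{0\le y_1\le\ldots\le y_m\le1\}$, let $P$ be the transition operator of $m$ solutions of~\eqref{eq:Y} from $t_0$ to $t_1$. Let $P^\eps$ be the same operator for $Y^\eps$, and $P_n$ the one for the normalized discrete flow. We claim that $P_n\phi-P\phi\to0$, uniformly over the lattice points, for every continuous $\phi$.

It suffices to take $\phi$ in the space $\Pc$ of polynomials of at most a given degree, equipped with the supremum norm. Define
\[
L=\frac12\sum_{i,j}(y_i\wedge y_j-y_iy_j)\partial^2_{ij},\qquad
J_\gamma\phi(y)=\sum_{i=1}^{m+1}(y_i-y_{i-1})\,\phi\bigl((1-\gamma)y+\gamma e_i\bigr).
\]
Here $y_0=0$, $y_{m+1}=1$, and $e_i$ has coordinates $\ONE_{\{j\ge i\}}$. Both operators preserve $\Pc$. For $J_\gamma$, the terms of excess degree cancel because the weights add up to $1$. By It\^o's formula, $P^\eps$ acts on $\Pc$ as an alternating product of the contractions $e^{\theta L}$ and $J_{\gamma_t}$. There is one factor $J_{\gamma_t}$ for each time with $\Delta Z(t)>\eps$, and one factor $e^{\theta L}$ for each interval between these times.

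Consider the discrete step at a time $t$ with $\Delta Z(t)>\eps$. In this generation $\sum r_i\to\Delta Z(t)$ and $\sum r_i^2\to\Delta Z(t)^2$. By~\eqref{eq:single}, one vertex has $r_i\to\Delta Z(t)$, while the others satisfy $\sum r_i\to0$ and $\sum r_i^2\to0$. The position of the exceptional vertex is uniform. By~\eqref{eq:hoeffding}, each partial sum over the others tends to $0$ in $L^2$, uniformly in its length. So the operator of this step converges uniformly to $J_{\gamma_t}$.

For large $n$, all other steps satisfy $|\Delta Z_n|\le2\eps$ and $q_k\le C\eps^2$. By~\eqref{eq:bq}, \eqref{eq:onestep} and Taylor's formula, the operator of such a step differs from $e^{q_kL}$ on $\Pc$ by at most $C\eps q_k$ in norm. On an interval between two large jumps, $\sum q_k=\int Z_n^{-2}dQ_n$ converges to $\theta+\sum\gamma_t^2$, the last sum being over the small jumps in that interval. We now replace the discrete operators one at a time, starting from the last. Each is then applied to an element of $\Pc$ of norm at most $\|\phi\|$, and we get
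\[
\limsup_n\|P_n\phi-P^\eps\phi\|\le C\|\phi\|\Bigl(\eps+\sum_{t_0<t\le t_1,\ \Delta Z(t)\le\eps}\gamma_t^2\Bigr),
\]
with $C$ independent of $\eps$. Letting $\eps\to0$ and using Lemma~\ref{lm:Y}, we obtain the claim.

By Lemma~\ref{lm:Y}, $P$ preserves continuous functions. The Markov property therefore gives joint convergence in distribution of the normalized discrete trajectories to $Y(y,t_0,t_1)$, for all rational $y$ and all $t_0,t_1\in\Sc$ at which $Z>0$. Hence the graphs $(\Gamma_n^{s,t})_{s,t\in\Sc}$ converge jointly to $(\Gamma^{s,t})_{s,t\in\Sc}$. When $Z(s)Z(t)=0$, convergence of the endpoints is enough for this.

\smallskip
{\it Step 4: conclusion.} By Step 3, the bound~\eqref{eq:modulus} also holds for $\Gamma$, with $s,t\in\Sc$. Take $T=j$ and $\eps=2^{-j}$. By the Borel--Cantelli lemma, the step families $\Gamma^{\bar s,\bar t}$ converge locally uniformly to an element of $\F$ that extends $(\Gamma^{s,t})_{s,t\in\Sc}$. Any given times can be added to $\Sc$, so this element is a version of the flow. If $Z$ is continuous, Step 2 works with closed intervals. The jumps of the step families then tend to zero, and the version is continuous. Finally, for a fixed partition the step families of $\Gamma_n$ converge to that of $\Gamma$. Together with~\eqref{eq:modulus} and~\cite[Theorem~3.2]{Bil99}, this proves the theorem.
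\epf

\subsection{Tightness}\label{sbsc:tightness}

In this subsection and the next, $(N_n,p^n)$ is deterministic, $N_n<\infty$, and $(v_n,\kappa_n)\to(v,\kappa)$ in $(0,\infty]\times\Mc$. We allow $\kappa=0$, and we drop the index $n$ from $h,a,N$.

We run the urn of Lemma~\ref{lm:urn} by means of two clocks. Give ball $i$ independent exponential labels $\xi_i$ and $\eta_i$, with rates $1/v_n$ and $hd_i/N=(r_i+1/a)/v_n$. Start with $u_0=w_0=0$. In generation $k$, draw first the unused ball with the least $\eta_i$, and call this label $w_{k+1}$. Then draw the $X_k-1$ unused balls with the least $\xi_i$, and call the largest of these labels $u_{k+1}$. If $X_k=1$, put $u_{k+1}=u_k$. By lack of memory this is the procedure of Lemma~\ref{lm:urn}. We include the clocks up to step $k$ in $\Fc_k$.

The balls used below generation $k$ are those with $\xi_i\le u_k$ or $\eta_i\le w_k$. Therefore, as long as the urn is not exhausted,
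\begin{equation}\label{eq:discrete}
X_k/a=A_n(u_k)+I_n(u_k,w_k),
\end{equation}
where
\[
A_n(u)=\frac1a+\sum_ir_i\ONE_{\{\xi_i\le u\}},\qquad I_n(u,w)=\sum_ir_i\ONE_{\{\xi_i>u,\ \eta_i\le w\}} .
\]
Leaves have $\eta_i=\infty$, so $I_n$ has the same monotonicity properties as $I$.

\begin{lemma}\label{lm:fields}
The process $A_n$ in $\D$ and the values of $I_n$ at rational points converge jointly in distribution to those of $(A,I)$.
\end{lemma}
\bpf
Since $\sum r_i=-1/a$, we have $e^{u/v_n}A_n(u)=1/a+\sum r_i\chi_i(u)$, where $\chi_i(u)=1-e^{u/v_n}\ONE_{\{\xi_i>u\}}$. The $\chi_i$ are independent centered martingales with variance $e^{u/v_n}-1$. Choose $\eps_n\to0$ so slowly that $a\eps_n\to\infty$ and $\int_{r\le\eps_n}r^2d\pi_n\to\sigma^2$. Fix $\eps\in(0,1)$ with $\pi\{\eps\}=0$. We split the balls into three groups, whose contributions are independent.

For the balls with $r_i\le\eps_n$, the martingale $\sum r_i\chi_i$ has jumps $O(\eps_n)$ on bounded intervals. Its quadratic variation at $u$ has mean tending to $\sigma^2\int_0^ue^{x/v}dx$ and variance $O(\eps_n^2)$. The martingale central limit theorem~\cite[Theorem~7.1.4]{EK86} gives the Gaussian part of $A$. The contribution of these balls to $I_n(u,w)$ has mean
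\[
(1+o(1))\,we^{-u/v}\int_{r\le\eps_n}\Bigl(r^2+\frac ra\Bigr)d\pi_n\to\sigma^2we^{-u/v}.
\]
Here we used $\int r\,d\pi_n=-1/(av_n)$ and $\int_{r>\eps_n}r\,d\pi_n\le\kappa_n(\R)/\eps_n$. The variance of this contribution is $O(\eps_n)$.

Next take the balls with $\eps_n<r_i\le\eps$. On bounded sets, the squared supremum of their martingale and their contribution to $I_n$ both have mean at most $C\int_{\eps_n<r\le\eps}r^2d\pi_n$. This tends to $0$ as $n\to\infty$ and then $\eps\to0$.

It remains to treat the balls with $r_i>\eps$. If $v<\infty$, their number is eventually constant and their sizes converge to the $\beta_i>\eps$, so their contributions converge term by term. Let $v=\infty$. For every $K$ we have $\max r_i/v_n\le K/v_n+\int_{r>K}r\,d\pi_n$, so $\max r_i/v_n\to0$. Each ball thus has a label in a given bounded interval with probability $o(1)$, and the expected number of balls with both labels there is $O(1/v_n)$. Hence the points $(\xi_i,r_i)$ and $(\eta_i,r_i)$ converge to independent Poisson processes with intensities $du\,\pi(dr)$ and $dw\,r\pi(dr)$ on $\{r>\eps\}$. The compensator $(1-e^{-u/v_n})\sum r_i$ converges to $u\int_{r>\eps}r\,d\pi$.

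Letting $\eps\to0$ completes the proof.
\epf

Put $R_n(t)=1-v_n^{-1}\int_0^tZ_n$, so that $R_n(k/h)=m_k/N$. For $M>1$ define
\[
\nu=\min\{k:\ X_k>Ma\ \text{ or }\ m_k<N/M\}.
\]
If $k<\nu$, then $X_k/N\le M/(hv_n)$, so $m_{k+1}\ge N/(2M)$ for large $n$. Given $\Fc_k$, the increment $w_{k+1}-w_k$ is exponential with rate $hm_{k+1}/N$. The increment $u_{k+1}-u_k$ is a sum of independent exponentials with rates $(m_k-j)/v_n$, $1\le j<X_k$. Both have conditional variance $O(h^{-2})$. Computing their means and using Doob's inequality, we obtain for every $T$
\begin{equation}\label{eq:clocks}
\max_{k\le\nu\wedge hT}\left(\Bigl|u_k-\int_0^{k/h}\frac{Z_n}{R_n}\Bigr|+\Bigl|w_k-\int_0^{k/h}\frac1{R_n}\Bigr|\right)\stackrel{\Pp}{\to}0 .
\end{equation}
The next lemma shows that stopping at $\nu$ loses little.

\begin{lemma}\label{lm:localization}
If $v=\infty$, then $\lim_{M\to\infty}\limsup_n\Pp\{\nu\le hT\}=0$ for every $T$. If $v<\infty$, then $\lim_{M\to\infty}\limsup_n\Pp\{\max_{k\ge\nu}X_k>\delta a\}=0$ for every $\delta>0$.
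\end{lemma}
\bpf
Let $v=\infty$. Up to generation $\nu\wedge hT$ we have $m_k/N\ge1-TM/v_n\to1$. By~\eqref{eq:clocks}, with probability tending to one, $w_k\le T+1$ and $u_k\le1+\int_0^{k/h}Z_n\le1+MT$ for these $k$. Given $\eps>0$, the law of large numbers for $A$ provides $K$ such that, with probability at least $1-\eps$, we have $A(u)+1<K(1+u)$ for all $u$ and $I(T+2)<K$. This $K$ does not depend on $M$. By Lemma~\ref{lm:fields} and~\eqref{eq:discrete}, with probability at least $1-2\eps$ for large $n$,
\[
Z_n(k/h)\le K\Bigl(3+\int_0^{k/h}Z_n\Bigr),\qquad k\le\nu\wedge hT .
\]
Gronwall's inequality bounds the left side by $3Ke^{KT}$. If $M$ exceeds this number, then $\nu>hT$.

Let $v<\infty$. By the cycle lemma, the breadth-first list can be realized as a cyclic shift of a uniformly random list. By Kallenberg's criterion, the partial sums of the $r_i$ along the latter converge to a c\`adl\`ag process on $[0,1]$ without negative jumps. Now $-X_k/a$ is the sum of the last $m_k$ terms of the breadth-first list. So $X_k/a$ is at most twice the largest decrease of the partial sum process over an interval of length at most $m_k/N$. It follows that $\max_kX_k/a$ is tight, so that for large $M$ we have $m_\nu<N/M$ with probability close to one. It also follows that $X_k/a$ is uniformly small, with probability close to one, over all $k$ with $m_k<N/M$.
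\epf

For $\eps\in(0,1]$ let $S_k=\sum_{i\in G_k}r_i\ONE_{\{r_i\le\eps\}}$, and let $H_k$ be the number of $i\in G_k$ with $r_i>\eps$. We write $\E_k$ and $\Pp_k$ for conditioning on $\Fc_k$.

\begin{lemma}\label{lm:moments}
There are constants $C=C(M)$ and $C_\eps=C_\eps(M)$ such that, for large $n$ and on $\{k<\nu\}$,
\begin{gather*}
|\E_kS_k|+\E_kS_k^2+\Pp_k\{H_k\ge1\}\le C_\eps/h,\\
\E_kS_k^4\le C\eps^2/h+C_\eps/h^2,\qquad \Pp_k\{H_k\ge2\}\le C_\eps/h^2 .
\end{gather*}
\end{lemma}
\bpf
Let $r^*$ be the value of the first ball drawn. Since $d\le2(d-1)$ for $d\ge2$, every $f\ge0$ with $f(0)=0$ satisfies
\begin{equation}\label{eq:first}
\E_kf(r^*)\le\frac{4M}h\int_{r>0}rf(r)\,d\pi_n .
\end{equation}
Given the first ball, each other unused ball is drawn with probability at most $X_k/m_k\le M^2/(hv_n)$, and each pair with at most the square of this probability. Since $\sum\delta_{r_i}=v_n\pi_n$, the bounds on $H_k$ follow.

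The values $r_i$ of all unused balls add up to $-X_k/a$. So after the first draw, the sum of the remaining values $r_i\ONE_{\{r_i\le\eps\}}$ has modulus at most $M+1+v_n\int_{r>\eps}r\,d\pi_n$. The uniform draws therefore contribute at most $C_\eps/h$ to the conditional mean of $S_k$. The bounds on $S_k$ now follow from~\eqref{eq:hoeffding}, \eqref{eq:first}, and $\int_{r\le\eps}|r|^qd\pi_n\le C\eps^{q-2}$ for $q\ge2$.
\epf

Take $\eps=1$ in Lemma~\ref{lm:moments}. After any stopping time, the increment of $Z_n(t\wedge\nu/h)$ over $o(h)$ generations tends to $0$ in probability. By Lemma~\ref{lm:localization}, $\sup_{t\le T}Z_n(t)$ is tight. So the stopped processes are tight by Aldous' criterion~\cite{Ald78}. By Lemma~\ref{lm:localization} again, the sequence $Z_n$ is tight in $\D$.

The two lemmas also describe the jumps. For all $T$ and $\eps$,
\begin{equation}\label{eq:jumps}
\Pp\Bigl\{\max_{k\le hT}H_k\ge2\Bigr\}\to0,\qquad
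\max_{k\le hT}\Bigl|\frac{X_{k+1}-X_k}a-\max_{i\in G_k}r_i\Bigr|\stackrel{\Pp}{\to}0 .
\end{equation}
Indeed, for $k<\nu$ and $H_k\le1$ the difference in~\eqref{eq:jumps} is at most $|S_k|+\eps$. The probability that $|S_k|>\delta$ for some $k<\nu$, $k\le hT$, is at most $CT\eps^2/\delta^4+o(1)$, and we may let $\eps\to0$. The generations $k\ge\nu$ are covered by Lemma~\ref{lm:localization}, since $r_i\le X_{k+1}/a$ for $i\in G_k$.

\subsection{Characterization of limit points}\label{sbsc:characterization}

Pass to a subsequence along which $Z_n$ and the objects of Lemma~\ref{lm:fields} converge jointly. By Skorokhod's theorem, we may assume that they converge almost surely and that~\eqref{eq:clocks} holds almost surely for all integers $M,T$. We show that the limit $Z$ solves the profile equation.

The supermartingale of Lemma~\ref{lm:urn} gives, for all $s,\delta,c>0$,
\[
\Pp\{Z_n(s)>\delta,\ Z_n(t)<c\delta R_n(t)\text{ for some }t\ge s\}\le c .
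\]
Passing to the limit for a countable dense set of $s$ and using right continuity, we obtain~\eqref{eq:positive}. Since $\int_0^\infty Z\le v$, the function $Z$ vanishes from time $\zeta$ on.

For $t<\zeta$ we have $[ht]<\nu$ if $M$ and $n$ are large. So $(u_{[ht]},w_{[ht]})\to(u(t),w(t))$ by~\eqref{eq:clocks}. The function $w$ is strictly increasing, and $u$ is strictly increasing once it leaves $0$. Hence, for all but countably many $t$, the functions $Z$, $A$ and $I$ are continuous at $t$, $u(t)$ and $(u(t),w(t))$, respectively. At such $t$ we can pass to the limit in~\eqref{eq:discrete}, using the monotonicity of $I_n$. This gives~\eqref{eq:profile}, which extends to all $t<\zeta$ by right continuity.

By Lemma~\ref{lm:unique}, $Z$ is determined by $(A,I)$. So the whole sequence $Z_n$ converges in distribution to $Z$. By~\eqref{eq:jumps}, $Z$ has no negative jumps.

\begin{lemma}\label{lm:Q}
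The pair $(Z,Q)$, with $Q$ given by~\eqref{eq:Q}, is an environment, and the hypotheses of Theorem~\ref{th:transfer} hold.
\end{lemma}
\bpf
Let $Q_n^\eps$ be the part of $Q_n$ that comes from vertices with $r_i\le\eps$. We first show that for all $T,\delta>0$,
\begin{equation}\label{eq:Qsmall}
\lim_{\eps\to0}\limsup_n\Pp\Bigl\{\sup_{t\le T}\Bigl|Q_n^\eps(t)-\sigma^2\int_0^tZ_n\Bigr|>\delta\Bigr\}=0 .
\end{equation}
The nondecreasing process $\Phi_n(u)=\sum r_i^2\ONE_{\{r_i\le\eps,\ \xi_i\le u\}}$ has mean $v_n(1-e^{-u/v_n})\int_{r\le\eps}r^2d\pi_n$ and variance at most $Cu\eps^2$. In the double limit it is therefore locally uniformly close to $\sigma^2v_n(1-e^{-u/v_n})$. At $u=\int_0^tZ_n/R_n$ this expression equals $\sigma^2\int_0^tZ_n$. For $k\le\nu\wedge hT$, the difference $Q_n^\eps(k/h)-\Phi_n(u_k)$ comes only from the balls drawn first in their generations. By~\eqref{eq:first}, their total contribution has mean $O(\eps)$. With~\eqref{eq:clocks}, this proves~\eqref{eq:Qsmall} up to time $\nu/h$.

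For $v=\infty$ this suffices, by Lemma~\ref{lm:localization}. For $v<\infty$, the two nondecreasing functions in~\eqref{eq:Qsmall} have terminal values $v_n\int_{r\le\eps}r^2d\pi_n$ and $\sigma^2v_n$, which agree in the double limit. On $\{m_\nu<N/M\}$ the second function grows by at most $\sigma^2v_n/M$ after time $\nu/h$. Letting $M\to\infty$ proves~\eqref{eq:Qsmall}.

If $H_k\le1$, the expression under the maximum in~\eqref{eq:single} is at most the increment of $Q_n^\eps$ in one generation. So~\eqref{eq:single} follows from~\eqref{eq:jumps} and~\eqref{eq:Qsmall}.

Let $f_\eps(r)=r^2\min\{1,(2r/\eps-1)^+\}$. Subtracting the terms $f_\eps(r_i)$ from $Q_n$ leaves a process between $Q_n^{\eps/2}$ and $Q_n^\eps$. By~\eqref{eq:jumps} and the tightness of $Z_n$, the sum of the subtracted terms differs from $\sum_{s\le t}f_\eps(\Delta Z_n(s))$ by $o(1)$ in probability, locally uniformly in $t$. In particular $Q_n(T)$ is tight, and so $\sum_{s\le T}\Delta Z(s)^2<\infty$. The map
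\[
Z\mapsto\Bigl(Z,\ \sigma^2\int_0^\cdot Z+\sum_{s\le\cdot}f_\eps(\Delta Z(s))\Bigr)
\]
is continuous between the Skorokhod spaces~\cite[Section~VI.2]{JS03}. Letting $\eps\to0$ and using~\eqref{eq:Qsmall}, we get $(Z_n,Q_n)\to(Z,Q)$. The remaining property of an environment follows from~\eqref{eq:positive}.
\epf

Theorem~\ref{th:transfer} now shows that $\Gamma_n\to\Gamma(v,\kappa)$ for deterministic $(N_n,p^n)$. For random pairs, we make $(v_n,\kappa_n)$ converge almost surely by Skorokhod's theorem and condition on the pairs. The limit is nontrivial by Lemma~\ref{lm:unique}. This proves (iii)$\Rightarrow$(i). The assertion about $\kappa=\delta_0$ follows from Lemma~\ref{lm:brownian}.

\subsection{Necessity}\label{sbsc:necessity}

\begin{lemma}\label{lm:compact}
Let $(N_n,p^n)$ be deterministic, and let $Z_n$ converge in distribution to a process that is not almost surely zero. Then $(v_n,\kappa_n)$ is relatively compact in $(0,\infty]\times\Mc$.
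\end{lemma}
\bpf
We may assume $N_n<\infty$. Since $v_n=\int_0^\infty Z_n$, Fatou's lemma gives $\liminf v_n>0$. As long as no ball with $r_i>\eps$ has been used, the first draw of a generation selects such a ball with probability at least $h^{-1}\int_{r>\eps}r\,d\pi_n$. The next generation then has more than $\eps a$ vertices. Hence
\[
\Pp\Bigl\{\sup_{s\le t}Z_n(s)\le\eps\Bigr\}\le\exp\Bigl(-\frac{[ht]}h\int_{r>\eps}r\,d\pi_n\Bigr).
\]
Taking $t=1$ and $\eps$ large, we see that the measures $\kappa_n$ have uniformly small tails. Now fix $\eps$ and take $t$ small. Since $Z_n(0)\to0$ and $Z_n$ is tight in $\D$, the left side stays above $1/2$ for large $n$. So $\int_{r>\eps}r\,d\pi_n$ is bounded for every $\eps>0$.

It remains to bound $c_n=\kappa_n(\R)$. We have $\int|r|\,d\pi_n\le2h$, and thus $c_n\le2\eps h+\int_{r>\eps}r\,d\pi_n$ for $1/a\le\eps\le1$. This shows that $c_n=o(h)$. Suppose that $c_n\to\infty$ along a subsequence. Then $h/c_n\to\infty$ is an admissible unit of height. Its parameters $(c_nv_n,\kappa_n/c_n)$ converge to $(\infty,\delta_0)$. By the part of the theorem already proved, $Z_n(1/c_n)$ converges in distribution to a positive random variable. But $Z_n(1/c_n)\to0$ by tightness in $\D$, a contradiction.
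\epf

\begin{lemma}\label{lm:identify}
Let $(v,\kappa)$ be a random limit of scaling parameters with $\kappa\ne0$ almost surely. The law of the profile $Z$ of $\Gamma(v,\kappa)$ determines the law of $(v,\kappa)$.
\end{lemma}
\bpf
We recover the parameters from $Z$ by formulas that do not depend on their law. It suffices to verify these formulas for a deterministic pair. First, $v=\int_0^\infty Z$ by Lemma~\ref{lm:unique}.

Let $f$ be continuous with compact support in $(0,\infty)$. If $v<\infty$, then $\sum_tf(\Delta Z(t))=v\int f\,d\pi$. Indeed, by~\eqref{eq:jumps} the jumps of $Z_n$ match the large values $r_i$. By Lemma~\ref{lm:localization}, for large $M$ all vertices with $f(r_i)\ne0$ lie below generation $\nu$ with probability close to one. Also $\nu/h$ is tight, because $\int_0^\infty Z=v$.

If $v=\infty$, equation~\eqref{eq:profile} reads $Z(t)=A(\int_0^tZ)+I(t)$. By~\cite{CPU13}, its solution is the continuous-state branching process with immigration associated with $A$ and $I$. Its jumps thus have compensator $(Z(t-)+r)\,\pi(dr)\,dt$. So $\sum_{s\le t}f(\Delta Z(s))/Z(s)-t\int f\,d\pi$ is a martingale with variance $O(t)$. Dividing by $t$ and letting $t\to\infty$ recovers $\int f\,d\pi$.

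Finally, $u$ is a function of $Z$ and $v$. In the notation of Lemma~\ref{lm:unique}, $Z(u^{-1}(x))=A(x)+I(x,g(x))$. The last term has bounded variation on $[1,2]$, so it affects only the jump part of the quadratic variation. Take the sum of squared increments of $Z\circ u^{-1}$ over the dyadic partitions of $[1,2]$, and subtract the sum of its squared jumps. The result converges in probability to $\sigma^2\int_1^2e^{-x/v}dx$, which recovers $\sigma$.
\epf

\bpf[Proof of (ii)$\Rightarrow$(iii)]
Let $\mathcal L_n$ be the conditional law of $Z_n$ given $(N_n,p^n)$. These random measures are tight, since their means converge. Any subsequence therefore has a further subsequence along which they converge in distribution, and we may realize this convergence almost surely. By (ii), the limiting measure almost surely gives no mass to the zero function. By Lemma~\ref{lm:compact}, the sequence $(v_n,\kappa_n)$ is almost surely relatively compact, so its laws are tight.

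Let $(v,\kappa)$ be any limit in distribution along a subsequence. By Subsection~\ref{sbsc:characterization}, the limit of $Z_n$ is the profile of $\Gamma(v,\kappa)$. It is nontrivial, so $\kappa\ne0$ almost surely. By Lemma~\ref{lm:identify}, the law of $(v,\kappa)$ does not depend on the subsequence. This completes the proof of Theorem~\ref{th:main}.
\epf

\subsection{Galton--Watson trees}

\bpf[Proof of Corollary~\ref{cor:infinite}]
Here $\int_{r\le x}r^2d\pi_n=n\mu(a_nx)/a_n$. Under~\eqref{eq:an} this tends to $x^{2-\alpha}$. By Karamata's theorem, $\int_{r>K}r\,d\pi_n\to\frac{2-\alpha}{\alpha-1}K^{1-\alpha}$, see~\cite[Section~XVII.5]{Fel71}. So $\kappa_n\to\kappa^{(\alpha)}$.

Conversely, suppose that a nontrivial limit exists. For a suitable $t$, both $X_{[nt]}/a_n$ and $X_{[nt]}/a_{n+1}$ converge in distribution to the same nonzero variable $Z(t)$. Hence $a_{n+1}/a_n\to1$. By Theorem~\ref{th:main},
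\[
\frac n{a_n}\,\mu(a_nx)\to\sigma^2+\int_{r\le x}r^2d\pi
\]
at continuity points, and the right side is finite and not identically zero. By~\cite[Section~VIII.8, Lemma~3]{Fel71}, $\mu(x)$ is regularly varying and the right side equals $cx^{2-\alpha}$ for some $\alpha\le2$. Since $\int_{r>1}r\,d\pi<\infty$, we have $\alpha>1$. Distinct values of $\alpha$ give distinct limits by Lemma~\ref{lm:identify}.
\epf

\bpf[Proof of Corollary~\ref{cor:finite}]
Up to order, the branching numbers are $N_n$ independent $p$-distributed variables conditioned to have sum $N_n-1$. By the local limit theorem, the law of each half of this sample has a bounded density with respect to the unconditioned law.

Let $\bar\kappa_n\to\kappa^{(\alpha)}$ be the measure~\eqref{eq:parameters} computed from $p$ itself. For an unconditioned sample, $\E\kappa_n=\bar\kappa_n$. For continuous $f$ with compact support, the variance of $\int f\,d\kappa_n$ is at most $v_n^{-1}\int f^2(r)(r^2\wedge|r|)\,d\bar\kappa_n$. This tends to $0$ if $v=\infty$ or $\alpha=2$. The tails of $\kappa_n$ are controlled by Markov's inequality. So in these cases each half of the sample contributes $\kappa^{(\alpha)}/2$ in the limit, in probability. By the density bound this remains true under the conditioning.

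If $v<\infty$ and $\alpha<2$, the partial sums of the conditioned sample converge to the stable bridge, see~\cite{Duq03}. Kallenberg's criterion then gives the convergence in distribution of $\kappa_n$ to the stated limit. In all cases Theorem~\ref{th:main} applies.
\epf

\section{Connection to earlier work}\label{sec:earlier}

The encoding by monotone graphs, and equation~\eqref{eq:spde} with $v=\infty$, are due to Bakhtin~\cite{Bak11}. His convergence theorem is the case of Corollary~\ref{cor:infinite} in which $p$ has finite support. Limit theorems for branching flows issued from one initial time appear in~\cite{HM12}. A Skorokhod topology for two-parameter flows of monotone maps was used by Norris and Turner~\cite{NT15}.

Much more was known about profiles. In the infinite tree, the vertices off the spine form a branching process with immigration~\cite{LPP95}, and scaling limits of such processes go back to Kawazu and Watanabe~\cite{KW71}. Lemma~\ref{lm:urn} is a version of the spine construction for sampling without replacement. For Galton--Watson trees conditioned on their size, the limit of the profile was found by Drmota and Gittenberger~\cite{DG97}. It was described by an SDE by Pitman~\cite{Pit99}, and extended to stable domains of attraction by Kersting~\cite{Ker11}. Kersting also compared the finite and infinite trees in total variation near the root. His comparison gives another way to deduce the case $v=\infty$ of Corollary~\ref{cor:finite} from Corollary~\ref{cor:infinite}.

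The closest result for prescribed branching numbers is~\cite[Theorem~1]{AU20}, which concerns the scale $v_n=1$. It gives convergence of the profile, jointly with the breadth-first walk, under two hypotheses. The limiting excursion must have unbounded variation, and its reciprocal must be integrable at the right endpoint. Theorem~\ref{th:main} needs neither. The difficulty there is to control the time that the profile spends near zero before it starts to grow. Here the second clock $w$ determines this time: it equals $w_*$, which is positive in the bounded variation case. For $v=\infty$ our profile equation is the time-change representation of Caballero, P\'erez Garmendia and Uribe Bravo~\cite{CPU13}, which is the model for~\eqref{eq:profile}.

Equation~\eqref{eq:Y} is a time-inhomogeneous form of the equations for flows of bridges of Bertoin and Le~Gall~\cite{BLG05} and Dawson and Li~\cite{DL12}. The idea that a branching population conditioned on its total mass is of Fleming--Viot type is due to Perkins~\cite{Per92}. See~\cite{BBC05} for the stable case and~\cite{AHS23} for Brownian flows. Discrete trees conditioned on their profiles were studied as metric spaces by Blanc-Renaudie and Kammerer~\cite{BK24}, and through contour functions by Li, Wang and Zheng~\cite{LWZ25}. The assumptions of Theorem~\ref{th:transfer} are close in spirit to those for Gromov--Prokhorov convergence in~\cite{BK24}. Both papers need further conditions to control the tree uniformly as a metric space, whereas for flows monotonicity supplies the uniformity. We make no claim about metric convergence.

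\end{document}
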